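\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Counting Algebraic Numbers down to the Square Root Threshold}
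\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count integer polynomials of large degree $d$ and Mahler measure at most $T$. We prove that their number is asymptotic to the volume computed by Chern and Vaaler as soon as $T\geq \sqrt d(\ln d)^C$. The exponent $1/2$ is optimal. As a consequence, the formulas of Masser--Vaaler, Barroero and Grizzard--Gunther, which count algebraic numbers, integers and units of degree $d$ and Weil height at most $H$, hold uniformly for $H\geq d^{(1/2+\varepsilon)/d}$. This solves the problem of uniformity in the degree and the height raised in \cite{GG}, and determines the range of $T=H^d$ in which these formulas are valid up to a power of $\ln d$. The proof combines a Gaussian representation of the Mahler measure coming from $\beta$-ensembles, a structure theorem for Toeplitz lattices, and a deconvolution argument.
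\end{abstract}

\tableofcontents

\section{Introduction}

In 1857, Kronecker showed that a nonzero algebraic integer whose conjugates all lie in the closed unit disc is a root of unity. In 1933, Lehmer asked how close other algebraic integers can come to this situation. The quantity he used is now called the Mahler measure. For a polynomial $P(z)=a\prod_j(z-z_j)$ it is
\[
M(P)=|a|\prod_j\max\{1,|z_j|\}=\exp\left(\frac1{2\pi}\int_0^{2\pi}\ln|P(e^{\ri\theta})|\,\rd\theta\right).
\]
An algebraic number of degree $d$ with minimal polynomial $P\in\bZ[z]$ has Weil height $M(P)^{1/d}$. By Northcott's theorem, only finitely many algebraic numbers have degree $d$ and height at most $H$. Counting them is a basic problem of Diophantine geometry, and it amounts to counting integer polynomials with $M(P)\leq T=H^d$. We refer to \cite{Sm} for a survey.

The continuous version of this problem is exactly solvable. Chern and Vaaler \cite{CV} computed the volume of the set of real polynomials with $M(P)\leq T$. The roots of a uniform point of this set form a Pfaffian process, which was analyzed in \cite{SY}. For fixed $d$ and $T\to\infty$, the number of integer points is asymptotic to the volume \cite{CV}. This leads to asymptotic formulas for algebraic numbers, due to Masser and Vaaler \cite{MV}, for algebraic integers, due to Barroero \cite{Ba}, and for units, due to Grizzard and Gunther \cite{GG}.

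Much less is known when the degree grows. The case $T=1$ was treated by Boyd and Montgomery \cite{BM}. For $T\geq 2$ and large $d$, Dubickas and Konyagin \cite{DK} placed the number of polynomials between $\frac12T^{d+1}(d+1)^{-(d+1)/2}$ and $T^{d(1+16\ln\ln d/\ln d)}$. Dubickas \cite{Du} proved that for fixed $H>1$, the logarithm of the number of algebraic numbers is asymptotic to $d^2\ln H$. Grizzard and Gunther \cite[Section 1.1]{GG} called for asymptotic formulas which are uniform in both $d$ and $H$, so that one can speak of a random algebraic number. The goal they describe is to cover every regime with $\min\{d,H\}\to\infty$. Their error term for algebraic numbers is $3.37\cdot 15.01^{d^2}H^{d^2}$, which is smaller than the main term when $H$ is exponentially large in $d$. The explicit estimate in \cite[Theorem 5]{CV} saves only a factor $T^{1/d}=H$.

There is a natural limit to such uniformity. The volume is $(T/\sqrt d)^{d+1}e^{\OO(d)}$, so it cannot approximate the number of integer points when $T$ is a small multiple of $\sqrt d$. In this paper, we prove that it does so once $T\geq\sqrt d(\ln d)^C$. At this threshold the body has the volume of a cube of polylogarithmic side, although it is not convex and contains polynomials with exponentially large coefficients.

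Our approach is to compare the discrete model with the continuous one through Gaussian weights. It has three steps. First, we write $M(P)^{-2s}$ exactly as an average of $\|P\|^{-2s}$ over random Toeplitz norms. This rests on the Jacobi $\beta$-ensemble of Killip and Nenciu \cite{KN} at high temperature, see also \cite{NTT}, and on the quasi-invariance of the gamma process \cite{TVY}. Second, we show that Gaussian sums over the integer polynomials are on average close to Gaussian integrals. By the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, the only obstruction is a dense sublattice. Since multiplication by $z$ is an isometry, this sublattice is controlled by the multiples of a single polynomial, whose contribution can be computed. Third, we recover the sharp cutoff $M(P)\leq T$ by using Gaussians with complex variance.

Section \ref{s:mix} contains the first and third steps, and Section \ref{s:lat} the second. In Section \ref{s:app} we pass from polynomials to algebraic numbers and their Galois groups. Two probabilistic statements are proven in the appendices.

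\emph{Conventions.} The letters $C$ and $c$ stand for large and small positive absolute constants, whose values may change. Constants implicit in $\OO(\cdot)$ and $\asymp$ are absolute too. We set $n=d+1$, and $d$ is large unless stated otherwise. The unit circle is $\bT$, and $\bE[Y;\cE]$ means $\bE[Y\mathbf 1_\cE]$. The covolume of a lattice $A$ in its span is $\det A$, with $\det\{0\}=1$.

\subsection{Background on the Mahler Measure}

The Mahler measure is multiplicative, and $M(P)\geq1$ for nonzero $P\in\bZ[z]$. We set $M(0)=0$. Let $\Lambda_j$ be the lattice of integer polynomials of degree less than $j$. Let $V_j$ be the volume of $\{P\in\bR[z]:\deg P<j,\ M(P)\leq1\}\subset\bR^j$. By \cite{CV},
\[
V_{d+1}=2^{d+1}(d+1)^m\prod_{j=1}^m\frac{(2j)^{d-2j}}{(2j+1)^{d+1-2j}},\qquad m=\lfloor (d-1)/2\rfloor.
\]
We denote by $N_h(Y)$ the number of nonzero $P\in\bZ[z]$ with $\deg P\leq h$ and $M(P)\leq Y$. The upper bound of \cite{DK} quoted above implies
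\begin{equation}\label{e:DK}
N_h(Y)\leq (CY)^{2h},\qquad h\geq1,\quad Y\geq1.
\end{equation}
For bounded $h$ this holds because the coefficients of $P$ are at most $2^hM(P)$. Splitting the values of $M(D)$ dyadically, we deduce
\begin{equation}\label{e:zeta}
\sum_{D\in\Lambda_{h+1}\setminus\{0\}}M(D)^{-n/2}\leq C^h,\qquad 1\leq h\leq n/8.
\end{equation}

Throughout, $\cP$ is one of the following families, and $r$ is its dimension:
\begin{enumerate}
\item all polynomials of degree at most $d$: $\cP=\Lambda_{d+1}$ and $r=d+1$;
\item monic polynomials: $\cP=z^d+\Lambda_d$ and $r=d$;
\item monic polynomials with constant term $\pm1$, for a fixed sign: $\cP=z^d\pm1+z\Lambda_{d-1}$ and $r=d-1$.
\end{enumerate}

\subsection{Main Results}

Our main theorem counts these polynomials in a residue class.

\begin{theorem}\label{t:main}
There are absolute constants $C,c>0$ such that the following holds. Let $d\geq C$ and $T\geq\sqrt d(\ln d)^C$, and let $q\leq(T/\sqrt d)^c$ be a positive integer. Then for every $P_0\in\cP$,
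\[
\#\{P\in\cP: P\equiv P_0 \bmod q,\ M(P)\leq T\}=V_r\left(\frac Tq\right)^r\left(1+\OO\Big(\big(\sqrt d/T\big)^c\Big)\right).
\]
\end{theorem}

Reducible polynomials are negligible in the same range, which gives the following.

\begin{theorem}\label{t:alg}
There are absolute constants $C,c>0$ such that the following holds. Let $d\geq C$ and $H^d\geq\sqrt d(\ln d)^C$. The numbers of algebraic numbers, algebraic integers and algebraic units of degree $d$ and height at most $H$ are respectively
\[
\frac{dV_{d+1}}{2\zeta(d+1)}H^{d(d+1)},\qquad dV_dH^{d^2},\qquad 2dV_{d-1}H^{d(d-1)},
\]
each up to a factor $1+\OO((\sqrt d/H^d)^c)$.
\end{theorem}

In particular these formulas hold whenever $d\to\infty$ and $H$ stays bounded away from $1$, with an exponentially small relative error.

\begin{remark}
Both theorems fail at $T=H^d=c\sqrt d$ for small $c$. Indeed, the main terms then tend to zero by \eqref{e:V} below, whereas Selmer's irreducible polynomial $z^d-z-1$ has Mahler measure at most $\sqrt3$. We do not determine whether the factor $(\ln d)^C$ can be replaced by an arbitrary function tending to infinity.
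\end{remark}

The first corollary describes the growth of $N_d(T)$ for all $T$.

\begin{corollary}\label{c:log}
Uniformly for $T\geq1$ and large $d$,
\[
\ln N_d(T)=(d+1)\max\{0,\ln(T/\sqrt d)\}+\OO(d\ln\ln d).
\]
\end{corollary}

For $T=d^a$ this gives $\ln N_d(T)/(d\ln d)\to\max\{0,a-1/2\}$, where the upper bound of \cite{DK} gives $a$. The second corollary addresses the question in \cite{GG} of how often a random algebraic number generates a Galois extension.

\begin{corollary}\label{c:gal}
Among the algebraic numbers, or the algebraic integers, of degree $d$ and height at most $H$, the proportion with Galois group $S_d$ tends to one as $d\to\infty$, uniformly for $H^d\geq\sqrt d(\ln d)^C$.
\end{corollary}

\section{Gaussian Representation of the Mahler Measure}\label{s:mix}

We begin by constructing the random norms. We then state a smoothed version of Theorem \ref{t:main}, and show how to remove the smoothing.

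\subsection{Random Toeplitz Norms}

Let $d\geq1$ and $\alpha=(\alpha_0,\dots,\alpha_{d-1})\in(-1,1)^d$. Take a probability measure $\mu$ on $\bT$, symmetric under conjugation, whose first $d$ Verblunsky coefficients are $\alpha$. For real polynomials of degree at most $d$, define
\begin{equation}\label{e:norm}
\|P\|^2=\prod_{k=0}^{d-1}(1-\alpha_k^2)^{-1}\int|P|^2\,\rd\mu.
\end{equation}
We recall some standard facts on orthogonal polynomials \cite[Chapter 1]{Si}. This Euclidean norm depends only on $\alpha$. It is preserved by $P\mapsto z^dP(1/z)$, and by $P\mapsto zP$ when $\deg P<d$. The distance from $z^k$ to the polynomials of degree less than $k$ is
\[
\eta_k=\prod_{l=k}^{d-1}(1-\alpha_l^2)^{-1/2},\qquad \eta_0\geq\eta_1\geq\dots\geq\eta_d=1.
\]
Finally, $\|P\|^2$ is the average of $|P/\Phi_d|^2$ over $\bT$, where the monic orthogonal polynomial $\Phi_d$ has its roots in the unit disc. Hence $M(P)\leq\|P\|$ by Jensen's inequality. All covolumes below refer to this norm, and we write
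\[
\Delta_j=\det\Lambda_j=\eta_0\cdots\eta_{j-1},\qquad \Delta=\Delta_n=\Delta_d=\prod_{k=0}^{d-1}(1-\alpha_k^2)^{-(k+1)/2}.
\]

On $(-1,1)$, let $\lambda_k(\rd x)=(1-x^2)^{-1/2}\rd x$ for even $k$, and $\lambda_k(\rd x)=(1+x)^{-1}\rd x$ for odd $k$. For $s>0$, set
\begin{equation}\label{e:b}
b_k(s)=\int(1-x^2)^s\lambda_k(\rd x)=
\begin{cases}\sqrt\pi\,\Gamma(s+1/2)/\Gamma(s+1),&k\text{ even},\\
\sqrt\pi\,\Gamma(s)/\Gamma(s+1/2),&k\text{ odd}.\end{cases}
\end{equation}
From now on the $\alpha_k$ are independent, and the law of $\alpha_k$ is proportional to $(1-x^2)^{(k+1)/2}\lambda_k(\rd x)$. We put
\[
B(s)=\prod_{k=0}^{d-1}\frac{b_k(s)}{b_k((k+1)/2)}.
\]

These norms are related to the Dirichlet process. Let $\{(\theta_a,g_a)\}$ be a Poisson process on $[0,\pi]\times(0,\infty)$ with intensity $(s/\pi)g^{-1}e^{-g}\,\rd\theta\,\rd g$, and let
\[
\gamma_s=\frac12\sum_ag_a(\delta_{e^{\ri\theta_a}}+\delta_{e^{-\ri\theta_a}}),\qquad \mu_s=\gamma_s/\gamma_s(\bT).
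\]
The total mass $\gamma_s(\bT)$ has the gamma law of parameter $s$, and is independent of $\mu_s$. The next proposition collects what we need from \cite{KN,NTT,TVY}. Its proof is in Appendix \ref{a:dir}.

\begin{proposition}\label{p:dir}
Let $s>0$. Let $F\geq0$ be a measurable function of a finite symmetric measure on $\bT$, homogeneous of degree $-s$.
\begin{enumerate}
\item For every nonzero $P\in\bR[z]$, we have $\bE F(|P|^2\mu_s)=M(P)^{-2s}\,\bE F(\mu_s)$.
\item If $F(\mu)$ depends only on the quadratic form $P\mapsto\int|P|^2\rd\mu$ on polynomials of degree at most $d$, then $\bE[\Delta F(\|\cdot\|^2)]=B(s)\,\bE F(\mu_s)$.
\end{enumerate}
\end{proposition}

We apply the first part to $\mu(\bT)^{-s}$, where it is the Markov--Krein identity \cite{CR}, and to negative powers of the Gram determinant of $1,\dots,z^{j-1}$. Together with the second part, this gives
\begin{align}
\bE\big[\Delta\|P\|^{-2s}\big]&=B(s)M(P)^{-2s},\label{e:mix}\\
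\bE\big[\Delta\det(D\Lambda_j)^{-a}\big]&=M(D)^{-aj}\,\bE\big[\Delta\Delta_j^{-a}\big],\label{e:ideal}
\end{align}
for nonzero real $P,D$ with $\deg P\leq d$ and $\deg D+j\leq n$, and for $a>0$. By analyticity, \eqref{e:mix} holds for $\Re s>0$. Integrating it with $s=j/2$ over the unit sphere of $\bR^j$, we get
\begin{equation}\label{e:vol}
B(j/2)V_j=\frac{\pi^{j/2}}{\Gamma(j/2+1)}\,\bE[\Delta/\Delta_j],\qquad 1\leq j\leq n.
\end{equation}

\begin{lemma}\label{l:est}
For $d\geq4$, $0<\varepsilon\leq1$ and $n/2\leq j\leq n$,
\begin{equation}\label{e:mom}
\bE\Delta^{1-\varepsilon}\leq(C/\varepsilon)^n,\quad \bE[\Delta/\Delta_j]\leq C^{n-j},\quad \bE\eta_{d-1}^3\leq C,\quad B(1)\leq(Cn)^{n/2}.
\end{equation}
Moreover, for every $n\geq2$,
\begin{equation}\label{e:V}
V_n=n^{-n/2}e^{\OO(n)},\qquad V_{n-1}\leq C\sqrt n\,V_n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:b}, for $s\geq1/2$ we have $b_k(s)\asymp s^{-1/2}$ and $b_k(\varepsilon s)\leq Cb_k(s)/\varepsilon$. The three expectations in \eqref{e:mom} equal
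\[
\prod_{k=0}^{d-1}\frac{b_k(\varepsilon(k+1)/2)}{b_k((k+1)/2)},\qquad\prod_{k=j}^{d-1}\frac{b_k(j/2)}{b_k((k+1)/2)},\qquad\frac{b_{d-1}((d-3)/2)}{b_{d-1}(d/2)},
\]
and \eqref{e:mom} follows. In the same way $B(n/2)=e^{\OO(n)}$. Since $B$ is decreasing and $\Delta_{n-1}=\Delta$, \eqref{e:V} follows from \eqref{e:vol} with $j=n$ and $j=n-1$.
\end{proof}

Let $\cC$ be the set of nonzero $P\in\cP$ with $P\equiv P_0\bmod q$. Let $J=\Delta/\Delta_r$. Then $J=1$ for the first two families, and $J=\eta_{d-1}$ for the third. For $\Re w>0$ we define the smoothed count
\[
\Theta(w)=\sum_{P\in\cC}\Theta_P(w),\qquad\Theta_P(w)=\frac{q^r}{w^{r/2}\,\bE J}\,\bE\big[\Delta e^{-\pi\|P\|^2/w}\big].
\]
The series converges absolutely, by \eqref{e:DK} and by \eqref{e:mix} with large $s$.

\begin{theorem}\label{t:smooth}
If $|w|\geq(\ln n)^C$, $\Re w\geq|w|^{1-1/256}$ and $q\leq|w|^{1/256}$, then
\[
|\Theta(w)-1|\leq|w|^{-1/10}.
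\]
\end{theorem}

Section \ref{s:lat} is devoted to the proof of this theorem.

\subsection{Deconvolution and Proof of Theorem \ref{t:main}}

A real value of $w$ locates $\ln M(P)$ on the scale $n^{-1/2}$, whereas the volume changes on the scale $n^{-1}$. The missing frequencies are supplied by complex $w$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Set $s_0=r/2$, $w_0=\pi eT^2/s_0$ and $K=w_0^{\mathfrak b}$, where $\mathfrak b>0$ is a small absolute constant. We first prove that if $w_0\geq(\ln n)^C$ and $q\leq w_0^{1/512}$, then
\begin{equation}\label{e:shell}
\#\{P\in\cC:e^{-1/2}T<M(P)\leq T\}=V_r(T/q)^r(1-e^{-s_0})(1+\OO(1/K)).
\end{equation}

\emph{Step 1: the Mellin transform.} For $P\in\cC$, let
\[
u_P=2\ln\frac{M(P)}T,\qquad m_P=\frac{q^r}{s_0V_rM(P)^r}.
\]
We use Euler's integral for the gamma function, then \eqref{e:mix}, and \eqref{e:vol} with $j=r$. On any horizontal line with $|\Im v|<\pi/2$, and for $\Re\xi>-s_0$, we obtain
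\begin{equation}\label{e:mellin}
\int e^{-\xi v}\Theta_P(w_0e^v)\,\rd v=m_Pe^{-\xi u_P}\chi(\xi),\qquad\chi(\xi)=\Big(\frac e{s_0}\Big)^\xi\frac{\Gamma(s_0+\xi)B(s_0+\xi)}{\Gamma(s_0)B(s_0)}.
\end{equation}
By \eqref{e:b}, $\Gamma(s)B(s)$ is a constant multiple of $\Gamma(s+a)s^{-d/2-a}$, where $a=0$ for even $d$ and $a=1/2$ for odd $d$. Thus $1/\chi$ is entire. Stirling's formula, with the reflection formula when $\Re s<0$, gives $|1/\Gamma(s+a)|\leq C|s^{1/2-a-s}e^s|$ for $|s|\geq1$ and $|\arg s|\leq\pi$. Since $0\leq n/2-s_0\leq1$, it follows that for $|s_0+\xi|\geq1$,
\begin{equation}\label{e:chi}
|1/\chi(\xi)|\leq C(1+|\xi|/s_0)\,|e^{-f(\xi)}|,\qquad f(\xi)=\xi\ln(1+\xi/s_0).
\end{equation}

\emph{Step 2: the test functions.} For $0\leq t\leq Ks_0$, define
\[
g_t(\xi)=\int e^{(\xi-\ri t)u-s_0u^2/16}\rd u=4\sqrt{\frac\pi{s_0}}\,e^{4(\xi-\ri t)^2/s_0},\qquad
\psi_t(v)=\frac1{2\pi\ri}\int_{\Re\xi=x}\frac{g_t(\xi)}{\chi(\xi)}e^{-\xi v}\rd\xi.
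\]
The Gaussian decay of $g_t$ shows that $\psi_t$ is entire and does not depend on $x$. We estimate it on the line $v=y-f'(\ri t)$, $y\in\bR$. With $\varrho=t/s_0$, we have
\[
\theta_t:=\Im f'(\ri t)=\arctan\varrho+\frac\varrho{1+\varrho^2},\qquad 0\leq\Re f'(\ri t)\leq\ln(CK).
\]
In particular $0\leq\theta_t\leq\pi/2-cK^{-3}$ and $(\pi/2-\theta_t)t\leq s_0$. We claim that
\begin{align}
|\psi_t(y-f'(\ri t))|&\leq CK\exp\Big(-\sqrt{s_0}|y|-\frac{s_0t^2}{s_0^2+t^2}\Big),\label{e:psi1}\\
|\psi_t(y-f'(\ri t))|&\leq(CK)^{Cs_0}e^{-3s_0|y|}.\label{e:psi2}
\end{align}
Write $\xi=x+\ri\tau$. On $\Re\xi\geq-s_0/2$ we have $|f''|\leq6/s_0$. Taylor's formula at $\ri t$ then gives
\[
\Re\big(\xi f'(\ri t)-f(\xi)\big)\leq-\frac{s_0t^2}{s_0^2+t^2}+\frac{3|\xi-\ri t|^2}{s_0}.
\]
By \eqref{e:chi}, the integrand defining $\psi_t$ is therefore at most
\[
\frac{C(1+|\xi|/s_0)}{\sqrt{s_0}}\exp\Big(\frac{7x^2-(\tau-t)^2}{s_0}-xy-\frac{s_0t^2}{s_0^2+t^2}\Big).
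\]
Taking $x=\pm\sqrt{s_0}$, with the sign of $y$, proves \eqref{e:psi1}.

For \eqref{e:psi2} we take $x=\pm3s_0$, again with the sign of $y$. On these lines,
\[
-\Re f(\xi)\leq3s_0\ln(4+|\tau|/s_0)+\pi|\tau|/2+2s_0,\qquad |e^{-\xi v}|\leq(CK)^{3s_0}e^{-3s_0|y|-\tau\theta_t}.
\]
Moreover $\pi|\tau|/2-\tau\theta_t\leq\pi|\tau-t|+s_0$. So the integrand is at most
\[
(CK)^{Cs_0}\exp\big(-3s_0|y|+C|\tau-t|-4(\tau-t)^2/s_0\big),
\]
which proves \eqref{e:psi2}.

\emph{Step 3: comparison of Fourier transforms.} Consider the finite measures
\[
\nu=\sum_{P\in\cC}m_Pe^{-s_0u_P^2/16}\delta_{u_P},\qquad\nu_0=e^{-s_0u^2/16}\rd u,
\]
and write $\hat\nu(t)=\int e^{-\ri tu}\rd\nu$. Let $v=y-f'(\ri t)$ and $w=w_0e^v$. If $|y|\leq\frac14\ln w_0$ and $\mathfrak b$ is small, then $|w|\geq w_0^{1/2}$ and Theorem \ref{t:smooth} applies. It gives $|\Theta(w)-1|\leq w_0^{-1/20}$.

For the other values of $y$ a rough bound is enough. The function $x^{s_0}\Theta(x)$ is increasing on $x>0$, and by Theorem \ref{t:smooth} it is at most $2x^{s_0}$ for $x\geq w_0$. Evaluating it at $x=|w|/\cos\theta_t$, we find for all $y$ that
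\begin{equation}\label{e:rough}
\sum_{P\in\cC}|\Theta_P(w)|\leq2\max\{1/\cos\theta_t,\,w_0/|w|\}^{s_0}\leq(CK^3)^{s_0}e^{s_0|y|}.
\end{equation}

By \eqref{e:mellin} and Fourier inversion, the integrals along our line satisfy
\[
\int\psi_t(v)\Theta_P(w_0e^v)\,\rd v=m_Pe^{-\ri tu_P-s_0u_P^2/16},\qquad\int\psi_t(v)\,\rd v=g_t(0)=\hat\nu_0(t).
\]
Thanks to \eqref{e:psi2} and \eqref{e:rough} we may sum over $P$, so that
\[
\hat\nu(t)-\hat\nu_0(t)=\int\psi_t(v)\big(\Theta(w_0e^v)-1\big)\,\rd v.
\]
We use \eqref{e:psi1} for $|y|\leq\frac14\ln w_0$, and \eqref{e:psi2} and \eqref{e:rough} elsewhere. This yields
\[
|\hat\nu(t)-\hat\nu_0(t)|\leq\frac{CKw_0^{-1/20}}{\sqrt{s_0}}\exp\Big(-\frac{s_0t^2}{s_0^2+t^2}\Big)+(CK)^{Cs_0}w_0^{-s_0/2}.
\]
For small $\mathfrak b$ the last term is at most $w_0^{-s_0/4}$. Negative $t$ are covered by complex conjugation. Hence
\begin{equation}\label{e:L1}
\int_{|t|\leq Ks_0}|\hat\nu(t)-\hat\nu_0(t)|\,\rd t\leq CK^2w_0^{-1/20}\leq C/K.
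\end{equation}

\emph{Step 4: the sharp cutoff.} Let $I$ be a bounded interval. Selberg's functions $S_-\leq\mathbf 1_I\leq S_+$ have Fourier transforms supported in $[-Ks_0,Ks_0]$, and satisfy $\int|S_\pm-\mathbf 1_I|=2\pi/(Ks_0)$, see \cite{Va}. Integrating them against $\nu$ and $\nu_0$, we obtain from \eqref{e:L1} that
\[
|\nu(I)-\nu_0(I)|\leq C(|I|+1/s_0)/K.
\]
Let $\varphi(u)=s_0e^{s_0u+s_0u^2/16}$. On $[-1,0]$ we have $\varphi\leq s_0e^{s_0u/2}$ and $0\leq\varphi'\leq s_0^2e^{s_0u/2}$. Therefore
\[
\int_{(-1,0]}\varphi\,\rd(\nu-\nu_0)=\varphi(-1)(\nu-\nu_0)((-1,0])+\int_{-1}^0\varphi'(u)(\nu-\nu_0)((u,0])\,\rd u=\OO(1/K).
\]
This is exactly \eqref{e:shell}.

It remains to sum over shells. Let $X=T/\sqrt d$ and $T'=\sqrt{dX}$. With a suitable choice of the constants in Theorem \ref{t:main}, \eqref{e:shell} applies at every level above $T'$, with relative error $\OO(X^{-c})$. Summing over the levels $Te^{-k/2}\geq T'$, we see that the required count is
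\[
V_r(T/q)^r(1+\OO(X^{-c}))+\OO(N_d(T')).
\]
Every nonzero $P\in\Lambda_n$ with $M(P)\leq T'$ has a multiple $gP$, with $g\leq2T'$ a positive integer, such that $T'<M(gP)\leq2T'$. Two applications of \eqref{e:shell}, with $\cP=\Lambda_n$ and $q=1$, thus give $N_d(T')\leq T'(CX)^{n/2}$. On the other hand $V_r(T/q)^r\geq(cX/q)^{n-2}$ by \eqref{e:V}. The ratio is at most $1/X$, and the theorem follows.
\end{proof}

\section{Toeplitz Lattices}\label{s:lat}

By Poisson summation, Theorem \ref{t:smooth} reduces to an estimate on the theta series of the dual lattice,
\[
\vartheta(x)=\sum_{y\in\Lambda_r^*}e^{-\pi x^2\|y\|^2}.
\]
For a general Euclidean lattice $L$ we write $\vartheta_L(x)=\sum_{y\in L}e^{-\pi x^2\|y\|^2}$. We rely on the reverse Minkowski theorem.

\begin{theorem}[{\cite[Theorem 1.2]{RS}}]\label{t:RS}
There is an absolute constant $C$ such that, with $\ell=C\ln n$, the following holds. If $\rk L\leq n$ and every sublattice of $L$ has covolume at least $1$, then $\vartheta_L(\ell)\leq3/2$.
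\end{theorem}

We keep this value of $\ell$. The main estimate of the section is the following.

\begin{proposition}\label{p:dual}
For $\sigma\geq C\ell$ there is an event $\cE$ such that
\begin{equation}\label{e:good}
\bE\big[J(\vartheta(\sigma^2)-1);\cE^c\big]\leq C\ell/\sigma,
\end{equation}
and such that on $\cE$,
\begin{equation}\label{e:bad}
\Delta\geq\sigma^{n/8},\qquad J\vartheta(\sigma^2)\leq3\ell^n\sigma^{-n/8}\Delta.
\end{equation}
\end{proposition}

Since $\bE\Delta=\infty$, we cannot simply integrate \eqref{e:bad}. However, a norm contributes to $\Theta$ only through nonzero integer polynomials. Let $\lambda_{\min}$ be the least norm of a nonzero element of $\Lambda_n$. The following bound is proven in Appendix \ref{a:short}.

\begin{proposition}\label{p:short}
For every $\rho\geq3$, we have $\bE[\Delta;\lambda_{\min}\leq\rho]\leq(C\ln(n\rho))^{3n}$.
\end{proposition}

\subsection{Dense Sublattices and Proof of Proposition \ref{p:dual}}

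We fix $\alpha$ and $\sigma\geq1$. For a sublattice $A\subset\Lambda_n$, let
\[
W(A)=\sigma^{\rk A}/\det A.
\]
We use the inequality behind the canonical filtration of Stuhler and Grayson \cite{St,Gr},
\begin{equation}\label{e:super}
W(A)W(A')\leq W(A+A')W(A\cap A').
\end{equation}
It shows that among the sublattices of $\Lambda_m$ which maximize $W$, there is one that contains all the others. We call it $A_m$. It is primitive, and $W(A_m)\geq W(\{0\})=1$. We set
\[
c_m=m-\rk A_m,\qquad\cM_m=\frac{W(A_m)}{W(\Lambda_m)}=\frac{\sigma^{-c_m}\Delta_m}{\det A_m}\geq1.
\]
A sublattice $A\subset\Lambda_m$ has a basis of polynomials with distinct degrees, so
\begin{equation}\label{e:ech}
\det A\geq\eta_{m-1}^{\rk A}\geq1.
\end{equation}

\begin{lemma}\label{l:theta}
We have $\vartheta(\sigma\ell)\leq3\ell^{c_r}\cM_r$. If $c_r=0$ and $\sigma\geq2\ell$, then $\vartheta(\sigma^2)-1\leq1/\sigma$.
\end{lemma}

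\begin{proof}
Let $A=A_r$, and let $Q=\Lambda_r/A$ carry the quotient norm. The sublattices of $\sigma^{-1}Q$ correspond to the lattices $A'$ with $A\subset A'\subset\Lambda_r$. The primitive sublattices of $\sigma A^*$ correspond to the primitive $A'\subset A$. In both cases the covolume is $W(A)/W(A')\geq1$. Theorem \ref{t:RS} gives $\vartheta_{A^*}(\sigma\ell)\leq3/2$ and $\vartheta_Q(\ell/\sigma)\leq3/2$. By Poisson summation,
\[
\vartheta_{Q^*}(\sigma\ell)\leq\vartheta_{Q^*}(\sigma/\ell)=(\ell/\sigma)^{c_r}\det Q\cdot\vartheta_Q(\ell/\sigma)\leq\tfrac32\ell^{c_r}\cM_r.
\]
The lattice $\Lambda_r^*$ contains $Q^*$, with quotient $A^*$. Among the translates of a lattice, the lattice itself has the largest Gaussian sum. Hence $\vartheta\leq\vartheta_{A^*}\vartheta_{Q^*}$, which proves the first claim.

If $c_r=0$, then $\vartheta(\sigma\ell)\leq3/2$, and $\sigma\|y\|\geq1$ for every nonzero $y\in\Lambda_r^*$. So $\vartheta(\sigma^2)-1\leq e^{-\pi(\sigma^2-\ell^2)}\leq1/\sigma$.
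\end{proof}

The next lemma is where the Toeplitz structure enters. It says that the $A_m$ behave like the graded pieces of an ideal. Its second part is the elementary case of binary forms in Gotzmann's persistence theorem \cite{Go}.

\begin{lemma}\label{l:ideal}
Let $1\leq m<n$.
\begin{enumerate}
\item If $A_m\neq\{0\}$, then $c_{m+1}\leq c_m$.
\item If $A_m\neq\{0\}$ and $c_{m+1}=c_m=h$, then $A_m=D\Lambda_{m-h}$ for some nonzero $D\in\bZ[z]$ of degree at most $h$.
\item If $A_{m+1}\neq\{0\}$, then $\cM_{m+1}\leq\cM_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'$ be $A_m$ or $zA_m$. Since multiplication by $z$ is an isometry, no sublattice of $A'$ has larger weight than $A'$. Thus \eqref{e:super} gives $W(A'+A_{m+1})\geq W(A_{m+1})$. By the definition of $A_{m+1}$,
\[
A_m+zA_m\subset A_{m+1}.
\]
If $A_m\neq\{0\}$, the left side has larger rank than $A_m$. This proves the first part.

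In the second part, the rational span $U$ of $A_m$ has dimension $j=m-h$, and $\dim(U+zU)=j+1$. We show by induction on $j$ that any such space has a basis $D,zD,\dots,z^{j-1}D$. This is clear for $j=1$. For $j>1$, the space $U'=\{P\in U:zP\in U\}$ has dimension $j-1$. The space $U'+zU'$ is contained in $U$ and is larger than $U'$, so it equals $U$. The claim for $U'$ then implies the claim for $U$. We take $D\in\bZ[z]$ primitive, and Gauss's lemma gives $A_m=D\Lambda_j$.

For the third part, $W(A_{m+1})\geq1$ and \eqref{e:ech} imply $\eta_m\leq\sigma$. The lattice $A_{m+1}$ is generated by $A_{m+1}\cap\Lambda_m$ and at most one polynomial of degree $m$. That polynomial is at distance at least $\eta_m$ from the span of $\Lambda_m$. In either case $W(A_{m+1})\leq W(A_m)\sigma/\eta_m$. It remains to divide by $W(\Lambda_{m+1})=W(\Lambda_m)\sigma/\eta_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dual}]
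Suppose that $c_r\geq1$. We decrease $m$, starting from $r$, and stop the first time one of the following holds:
\begin{itemize}
\item[(a)] $c_m\geq n/8$;
\item[(b)] $m<r$ and $c_m=c_{m+1}<n/8$.
\end{itemize}
We claim that $c_k\geq r-k+1$ at every index $k$ that is passed without stopping. This holds for $k=r$. If it holds for $k+1$, then $r-k\leq c_{k+1}<n/8$, so $k\geq n/2$. If we do not stop at $k$, then $c_k<n/8<k$, and hence $A_k\neq\{0\}$. Lemma \ref{l:ideal} and the failure of (b) give $c_k>c_{k+1}$, as claimed.

In particular we stop at some $m\geq n/2$, and $A_k\neq\{0\}$ for $m<k\leq r$. By the third part of Lemma \ref{l:ideal}, and since $\Delta_m\leq\Delta_r$,
\begin{equation}\label{e:stop}
1\leq J\cM_r\leq J\cM_m\leq\sigma^{-c_m}\Delta/\det A_m.
\end{equation}

Let $\cE$ be the event that $c_r\geq1$ and we stop because of (a). Then \eqref{e:bad} follows from \eqref{e:stop}, \eqref{e:ech} and Lemma \ref{l:theta}.

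Suppose that we stop because of (b), and let $h=c_m$ and $j=m-h$. The argument above shows that $c_r\leq h<n/8$ and $r-h\leq m<r$. Thus $j\geq n/2$ and $n-j\leq2h+2$. By Lemma \ref{l:ideal}, $A_m=D\Lambda_j$ for some nonzero $D\in\Lambda_{h+1}$. So Lemma \ref{l:theta} and \eqref{e:stop} give
\[
J\vartheta(\sigma^2)\leq3(\ell/\sigma)^h\,\Delta/\det(D\Lambda_j).
\]
For fixed $D$ and $j$, \eqref{e:ideal} and \eqref{e:mom} show that
\[
\bE[\Delta/\det(D\Lambda_j)]=M(D)^{-j}\,\bE[\Delta/\Delta_j]\leq C^hM(D)^{-n/2}.
\]
We sum over $D$ using \eqref{e:zeta}, over the $h$ possible values of $m$, and over $h$. Case (b) contributes at most $\sum_{h\geq1}h(C\ell/\sigma)^h\leq C\ell/\sigma$ to \eqref{e:good}. The remaining case $c_r=0$ contributes at most $\bE J/\sigma\leq C/\sigma$, by Lemma \ref{l:theta}.
\end{proof}

\subsection{Poisson Summation and Proof of Theorem \ref{t:smooth}}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
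Let $\sigma=|w|^{1/8}$, and let $\cE$ be the event of Proposition \ref{p:dual}. We have $\Theta(w)=\bE Z/\bE J$, where
\[
Z=q^rw^{-r/2}\Delta\sum_{P\in\cC}e^{-\pi\|P\|^2/w}.
\]
Since $J\geq1$, it suffices to prove that $\bE|Z-J|\leq C\ell/\sigma$.

Write $\cP=P_0+\Lambda'$, where $\Lambda'$ is $\Lambda_r$ or its isometric copy $z\Lambda_r$. Let $\delta$ be the distance from $P_0$ to the span of $\Lambda'$. For the first two families, $\delta$ equals $0$ and $1$. For the third, both $z^d$ and $1$ are at distance $\eta_{d-1}=J$ from this span. So $\delta\leq2J$ in all cases. Poisson summation gives
\begin{equation}\label{e:poisson}
q^rw^{-r/2}\Delta\sum_{P\in P_0+q\Lambda'}e^{-\pi\|P\|^2/w}=Je^{-\pi\delta^2/w}\sum_{y\in(\Lambda')^*}e^{2\pi\ri\langle y,P_0\rangle/q}e^{-\pi w\|y\|^2/q^2}.
\end{equation}
The left side differs from $Z$ only by the term $P=0$, which can occur only if $r=n$. In that case $\Delta\sigma^{-2n}\leq\vartheta(\sigma^2)$, again by Poisson summation. As $|w|^{1/2}/q\geq\sigma^3$, this term is at most $\sigma^{-n}\vartheta(\sigma^2)$ in modulus. Using $\Re w/q^2\geq\sigma^4$, we get
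\[
|Z-J|\leq J(\vartheta(\sigma^2)-1)+4\pi J^3/|w|+\sigma^{-n}J\vartheta(\sigma^2).
\]
By \eqref{e:good} and \eqref{e:mom}, $\bE[|Z-J|;\cE^c]\leq C\ell/\sigma$.

We turn to $\cE$. By \eqref{e:bad} and \eqref{e:mom}, $\bP(\cE)\leq\sigma^{-n/16}\bE\Delta^{1/2}\leq C^n\sigma^{-n/16}$. The Cauchy--Schwarz inequality gives $\bE[J;\cE]\leq1/\sigma$. To bound $Z$, let $w'=|w|^2/\Re w$. For $P\in\cC$,
\[
|e^{-\pi\|P\|^2/w}|\leq e^{-\pi\lambda_{\min}^2/(2w')}e^{-\pi\|P\|^2/(2w')}.
\]
We extend the sum to $\cP$, and apply \eqref{e:poisson} with $(q,w)$ replaced by $(1,2w')$. On $\cE$, \eqref{e:bad} yields
\[
|Z|\leq\Big(\frac{2q^2w'}{|w|}\Big)^{r/2}e^{-\pi\lambda_{\min}^2/(2w')}J\vartheta(\sigma^2)\leq3(2\ell)^n\sigma^{-n/16}\Delta e^{-\pi\lambda_{\min}^2/(2w')},
\]
where we used $q^2w'/|w|\leq\sigma^{1/8}$. By Proposition \ref{p:short},
\[
\bE\big[\Delta e^{-\pi\lambda_{\min}^2/(2w')}\big]\leq\sum_{k\geq0}e^{-\pi k^2/2}\big(C\ln(n(k+1)\sqrt{w'})\big)^{3n}\leq(C\ln(n\sigma))^{3n},
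\]
as one sees by treating $k\leq n$ and $k>n$ separately. Hence $\bE[|Z|;\cE]\leq(C\ln(n\sigma))^{4n}\sigma^{-n/16}$. This is at most $1/\sigma$ once $\sigma$ exceeds a large power of $\ln n$.
\end{proof}

\section{Algebraic Numbers and Galois Groups}\label{s:app}

We now derive the remaining results from Theorem \ref{t:main}.

\begin{proof}[Proof of Corollary \ref{c:log}]
For $T\geq T_0=\sqrt d(\ln d)^C$, combine Theorem \ref{t:main} with \eqref{e:V}. For $T<T_0$, use $1\leq N_d(T)\leq N_d(T_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:alg}]
Let $T=H^d$ and $X=T/\sqrt d$. Let $L=(\ln d)^C$ be the threshold in Theorem \ref{t:main}. By enlarging the constant in Theorem \ref{t:alg}, we may assume $X\geq L^{20}$. Theorem \ref{t:main}, \eqref{e:V} and monotonicity give
\begin{equation}\label{e:crude}
N_m(Y)\leq\big(CL\max\{1,Y/\sqrt d\}\big)^{m+1},\qquad d/8\leq m\leq d,\quad Y>0.
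\end{equation}

We claim that there are $\OO(V_rT^r/X)$ polynomials $P\in\cP$ of degree $d$ with $M(P)\leq T$ which are reducible over $\bQ$. Write $P=DR$ in $\bZ[z]$ with $1\leq h=\deg D\leq d/2$. We can choose $R$ in a family of the same kind as $\cP$, of degree $d-h$ and dimension $r-h$. There are three cases.
\begin{enumerate}
\item $h\leq d/8$ and $M(D)\leq\sqrt X$. Theorem \ref{t:main} applies to $R$. By \eqref{e:V} and \eqref{e:zeta}, the number of pairs $(D,R)$ is at most
\[
C\sum_h\sum_DV_{r-h}\big(T/M(D)\big)^{r-h}\leq V_rT^r\sum_{h\geq1}(C/X)^h.
\]
\item $h\leq d/8$ and $M(D)>\sqrt X$. By \eqref{e:crude}, the number of pairs is at most
\[
N_{\lceil d/8\rceil}(T)\,N_d(T/\sqrt X)\leq(CL)^{2n}X^{5d/8+3}.
\]
\item $h>d/8$. For $1\leq Y\leq T$ we have $\max\{1,Y/\sqrt d\}\max\{1,X/Y\}\leq X$. So the number of pairs with given $h$ and with $Y\leq M(D)<2Y$ is at most
\[
N_h(2Y)\,N_{d-h}(T/Y)\leq(CL)^{2n}X^{d-h+1}\leq(CL)^{2n}X^{7d/8+1}.
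\]
There are $\OO(d\ln T)$ choices of $h$ and of a dyadic $Y$.
\end{enumerate}
Since $V_rT^r\geq(cX)^{d-1}$, the claim follows. Each irreducible polynomial accounts for $d$ algebraic numbers. This proves the formulas for integers and for units.

For algebraic numbers, we also discard the $N_{d-1}(T)=\OO(V_nT^n/X)$ polynomials of lower degree, and keep only primitive polynomials. Their number is $\sum_{g\leq T}\mu(g)N_d(T/g)$, where $\mu$ is the M\"obius function. We apply Theorem \ref{t:main} for $g\leq\sqrt X$. By \eqref{e:crude}, the other terms contribute at most $T(CL\sqrt X)^n$. The sum is therefore $V_nT^n(1+\OO(X^{-c}))/\zeta(n)$. We multiply by $d/2$, since $P$ and $-P$ have the same roots.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gal}]
We follow van der Waerden's method of reduction modulo primes, with two known inputs. First, the total variation distance between the factorization type of a uniform monic polynomial of degree $d$ over $\mathbb F_p$ and the cycle type of a uniform element of $S_d$ tends to zero as $p\to\infty$, uniformly in $d$ \cite{ABT}. Second, there is $b>0$ such that for all large $d$, four independent uniform permutations invariably generate $S_d$ with probability at least $b$ \cite{PPR}. This means that no proper subgroup contains elements of all four cycle types.

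Fix $k$ and distinct primes $p_1,\dots,p_{4k}$, and let $q$ be their product. Let $P$ be uniform in $\{P\in\cP:M(P)\leq H^d\}$, for one of the first two families. By Theorem \ref{t:main}, the reductions of $P$ modulo these primes are independent and uniform, up to an error $o(1)$ in total variation. A uniform polynomial modulo $p$ is squarefree of degree $d$ with probability $1-\OO(1/p)$. When a reduction has this property, Dedekind's theorem shows that its factorization type is a cycle type in the Galois group of $P$.

Hence, if the primes are large enough, $P$ has Galois group $S_d$ with probability at least $1-2(1-b)^k-o(1)$. Since $k$ is arbitrary, this probability tends to one. By Theorem \ref{t:alg}, the proportion of minimal polynomials in our set is bounded below, and the corollary follows.
\end{proof}

\appendix

\section{Dirichlet Process and Proof of Proposition \ref{p:dir}}\label{a:dir}

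The first part is the quasi-invariance property of \cite{TVY}. The second rests on the high temperature limit of the Jacobi $\beta$-ensemble, whose spectral measure is identified as a Dirichlet process in \cite{NTT}. We give the short arguments in our setting. We write $\langle f\rangle$ for the average of $f$ over $\bT$.

\begin{proof}[Proof of Proposition \ref{p:dir}]
Let $\cL$ be the law of $\gamma_s$ multiplied by $e^{\gamma(\bT)}$. For bounded symmetric $f\geq0$ with integrable logarithm, Campbell's formula and Frullani's integral give
\[
\int e^{-\int f\rd\gamma}\,\cL(\rd\gamma)=e^{-s\langle\ln f\rangle}.
\]
Replace $f$ by $(1+f)|P|^2$. This shows that under the probability measure $M(P)^{2s}e^{-\int|P|^2\rd\gamma}\cL(\rd\gamma)$, the measure $|P|^2\gamma$ has the Laplace functional of $\gamma_s$. So the image of $\cL$ under $\gamma\mapsto|P|^2\gamma$ is $M(P)^{-2s}\cL$. In the coordinates $\gamma=g\mu$ with $g=\gamma(\bT)$, the measure $\cL$ is the product of $g^{s-1}\rd g/\Gamma(s)$ and the law of $\mu_s$. Integrating $F(\gamma)\mathbf 1\{1\leq\gamma(\bT)\leq e\}$ against $\cL$ and against its image proves the first part.

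For the second part we use \cite[Proposition 5.3]{KN} with $a=b=-1/2$, which states the following. Let $(\theta_1,\dots,\theta_N)\in[0,\pi]^N$ have density proportional to $\prod_{i<j}|2\cos\theta_i-2\cos\theta_j|^\beta$. Let $g_1,\dots,g_N$ be independent gamma variables of parameter $\beta/2$, independent of the angles. Let
\[
\gamma^{(N)}=\frac12\sum_{j=1}^Ng_j(\delta_{e^{\ri\theta_j}}+\delta_{e^{-\ri\theta_j}}).
\]
Then the Verblunsky coefficients of $\gamma^{(N)}/\gamma^{(N)}(\bT)$ with index $k\leq2N-2$ are independent. Their densities are proportional to $(1-x)^{p_k-1}(1+x)^{p'_k-1}$, where
\[
(p_k,p_k')=\begin{cases}\big(\frac{2N-k-2}4\beta+\frac12,\ \frac{2N-k-2}4\beta+\frac12\big),&k\text{ even},\\[2pt]
\big(\frac{2N-k-3}4\beta+1,\ \frac{2N-k-1}4\beta\big),&k\text{ odd}.\end{cases}
\]

Take $\beta=2s/N$ and let $N\to\infty$. The Vandermonde product above is the absolute value of the determinant with rows $(1,2\cos\theta_j,\dots,2\cos(N-1)\theta_j)$. It is at most $(4N)^{N/2}$ by Hadamard's inequality. For independent uniform angles its logarithm has mean zero, so its $\beta$-th moment is at least $1$. Hence the law of the angles has density at most $(4N)^s$ with respect to the uniform law. By Hoeffding's inequality, their empirical measure converges in probability to the uniform measure. For continuous symmetric $f\geq0$, it follows that
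\[
\bE e^{-\int f\rd\gamma^{(N)}}=\bE\exp\Big(-\frac sN\sum_j\ln(1+f(e^{\ri\theta_j}))\Big)\longrightarrow e^{-s\langle\ln(1+f)\rangle}.
\]
Thus $\gamma^{(N)}$ converges in law to $\gamma_s$. Verblunsky coefficients are continuous at measures with infinite support. So those of $\mu_s$ are independent, with laws $(1-x^2)^s\lambda_k(\rd x)/b_k(s)$.

Finally, the law of $\alpha$ multiplied by $\Delta$ is $\prod_k\lambda_k(\rd\alpha_k)/b_k((k+1)/2)$. By \eqref{e:norm} and homogeneity, $F(\|\cdot\|^2)=F(\mu)\prod_k(1-\alpha_k^2)^s$. This proves the second part.
\end{proof}

\section{Short Vectors and Proof of Proposition \ref{p:short}}\label{a:short}

We need two lemmas. The first bounds the weight of the norms for which a given lattice $D\Lambda_j$ has moderate covolume. The second shows that a short integer polynomial usually lies in such a lattice.

\begin{lemma}\label{l:small}
Let $D\in\bZ[z]$ be nonzero, $1\leq j\leq n-\deg D$ and $Y\geq3$. Then
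\[
\bE[\Delta;\det(D\Lambda_j)\leq Y^j]\leq(C\ln Y)^n.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=1/\ln Y$. Since $\eta_k$ is nonincreasing, $\Delta_j^{n/j}\geq\Delta$. By Markov's inequality, \eqref{e:ideal} and $M(D)\geq1$, the left side is at most
\[
e^n\,\bE\big[\Delta\det(D\Lambda_j)^{-\varepsilon n/j}\big]\leq e^n\,\bE\big[\Delta\Delta_j^{-\varepsilon n/j}\big]\leq e^n\,\bE\Delta^{1-\varepsilon}.
\]
We conclude by \eqref{e:mom}.
\end{proof}

\begin{lemma}\label{l:large}
Let $D,R\in\bZ[z]$ be nonzero, and let $P=DR$ have degree at most $d$. Suppose that the roots of $R$ have multiplicity at most $\kappa$, where $\kappa\geq1$. With $j=\deg R+1$ and $\varepsilon=1/(4\kappa)$,
\[
\bE\big[\Delta\|P\|^{-2-\varepsilon j}\det(D\Lambda_j)^\varepsilon\big]\leq(Cn\kappa)^n.
\]
\end{lemma}

\begin{proof}
Let $G(\mu)$ be the Gram matrix in $L^2(\mu)$ of the functions $z^k/R$, $0\leq k<j$. We apply Proposition \ref{p:dir} with $s=1$, first to $F(\mu)=\mu(\bT)^{-1-\varepsilon j/2}(\det G(\mu))^{\varepsilon/2}$ and then to $F(|P|^2\mu)$. The expectation in the statement equals
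\begin{equation}\label{e:gram}
B(1)M(P)^{-2}\,\bE(\det G(\mu_1))^{\varepsilon/2}\leq2B(1)\,\bE(\det G(\gamma_1))^{\varepsilon/2}.
\end{equation}
Here we used that $\gamma_1(\bT)$ is independent of $\mu_1$, and that $\Gamma(1+\varepsilon j/2)\geq1/2$.

We pass to partial fractions. Write $R=a\prod_i(z-z_i)^{e_i}$ with distinct $z_i$. The polynomials $R$ and $R/(z-z_i)^k$, $1\leq k\leq e_i$, form a basis of the polynomials of degree less than $j$. By the confluent Vandermonde formula, the determinant of this basis with respect to the monomials has squared modulus
\[
|a|^{2j}\prod_{i\neq l}|z_i-z_l|^{e_ie_l}.
\]
This number is at least $1$. Indeed, let $R_\nu$ be the nonconstant irreducible factors of $R$ in $\bZ[z]$, with leading coefficients $a_\nu$ and multiplicities $f_\nu$. Their discriminants and pairwise resultants are nonzero integers. So the product over $i\neq l$ is at least $\prod_\nu|a_\nu|^{-2f_\nu\deg R}\geq|a|^{-2j}$. Consequently,
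\[
\det G(\gamma_1)\leq\det\int vv^*\,\rd\gamma_1,
\]
where $v(z)\in\mathbb C^j$ has the entries $1$ and $(z-z_i)^{-k}$.

For positive semidefinite matrices, $\det(I+S+S')\leq\det(I+S)\det(I+S')$. Also $|v(\bar z)|=|v(z)|$. Therefore, for any $x>0$,
\[
\Big(\det\int vv^*\,\rd\gamma_1\Big)^{\varepsilon/2}\leq x^{\varepsilon j/2}\prod_{(\theta,g)}\big(1+g|v(e^{\ri\theta})|^2/x\big)^\varepsilon,
\]
where the product runs over the points of the Poisson process. By Campbell's formula and $(1+y)^\varepsilon-1\leq y^\varepsilon$, the expectation of this product is at most $\exp(\Gamma(\varepsilon)x^{-\varepsilon}\langle|v|^{2\varepsilon}\rangle)$. As $2k\varepsilon\leq1/2$, we have $\langle|v|^{2\varepsilon}\rangle\leq Cn$. Moreover $\Gamma(\varepsilon)\leq4\kappa$. Choosing $x^\varepsilon=n\kappa$ gives $\bE(\det G(\gamma_1))^{\varepsilon/2}\leq C(n\kappa)^{n/2}$. The finiteness of the product also shows that the Gram matrices are almost surely finite. The lemma follows from \eqref{e:gram} and \eqref{e:mom}.
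\end{proof}

\begin{proof}[Proof of Proposition \ref{p:short}]
Let $\kappa=\lceil\ln(n\rho)\rceil$. If $\lambda_{\min}\leq\rho$, there is a primitive $P\in\Lambda_n$ with $M(P)\leq\|P\|\leq\rho$. We write $P=DR$ with primitive factors, where $D$ collects the roots of multiplicity greater than $\kappa$. Let $j=\deg R+1$.

There are at most $C^n$ possibilities for $D$. Indeed, $D=\pm\prod_{k>\kappa}D_k^k$ with primitive $D_k$, where $M(D_k)\leq\rho$ and $\sum_kk\deg D_k\leq d$. The degrees can be chosen in at most $2^n$ ways. For each choice, \eqref{e:DK} leaves at most $2(C\rho)^{2n/\kappa}\leq C^n$ possibilities.

Let $Y=\exp(C_1\kappa^3)$, with $C_1$ a large absolute constant. We cover the event $\{\lambda_{\min}\leq\rho\}$ by three cases.
\begin{enumerate}
\item $j\leq n/\kappa$. By \eqref{e:DK} there are at most $C^n$ possibilities for the primitive polynomial $R$, hence also for $P$. For each of them, Lemma \ref{l:small} applied to $P\Lambda_1$ gives $\bE[\Delta;\|P\|\leq\rho]\leq(C\kappa)^n$.
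\item $\det(D\Lambda_j)\leq Y^j$. By Lemma \ref{l:small} and a union bound over $D$ and $j$, this case contributes at most $(CC_1\kappa^3)^n$.
\item $j>n/\kappa$ and $\det(D\Lambda_j)>Y^j$. Let $\varepsilon=1/(4\kappa)$. For fixed $P$, Lemma \ref{l:large} and Markov's inequality give
\[
\bE[\Delta;\|P\|\leq\rho,\ \det(D\Lambda_j)>Y^j]\leq\rho^{2+n}Y^{-\varepsilon j}(Cn\kappa)^n\leq e^{(C-C_1/4)\kappa n}.
\]
By \eqref{e:DK} there are at most $e^{C\kappa n}$ possibilities for $P$. For large $C_1$, this case contributes at most $1$.
\end{enumerate}
The sum of the three contributions is at most $(C\kappa)^{3n}$.
\end{proof}

\end{document}
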